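\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hl}{\mathcal{H}_\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ground states of Weil's quadratic form in Paley--Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes, Consani and Moscovici asked whether the minimizer of Weil's quadratic form among functions supported in $[-\log\lambda,\log\lambda]$ is unique and even, and whether its Fourier transform recovers Riemann's $\Xi$-function and its zeros as $\lambda\to\infty$. We prove that the zeros are recovered if and only if the Riemann hypothesis holds. Assuming the Riemann hypothesis and a polynomial lower bound for $|\zeta'(\rho)|$, we answer the other questions affirmatively for large $\lambda$, find the limit of every higher eigenfunction, and show that the minimum is $\exp(-4\pi\lambda^2+O(\log\lambda))$. Conversely, convergence of the normalized minimizers to $\Xi$ forces both the Riemann hypothesis and the simplicity of all the zeros.
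\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prelude}
We write $\widehat f(z)=\int_\R f(u)e^{izu}\,\d u$ and
\[
\Xi(z)=\tfrac12 s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad s=\tfrac12+iz .
\]
The letter $\gamma$ runs over the zeros of $\Xi$, counted with multiplicity. The Riemann hypothesis (RH) says that they are all real. The following special case of Theorems \ref{T:conv} and \ref{T:asym} shows the kind of statement we are after.

\begin{corollary}\label{C:main}
Assume the weak Mertens hypothesis $\int_1^X\big(x^{-1}\sum_{n\le x}\mu(n)\big)^2\,\d x=O(\log X)$. For large $\lambda$, the sum $\sum_\gamma|\widehat f(\gamma)|^2$ has a unique minimizer, up to a unimodular factor, among unit vectors $f\in L^2(-\log\lambda,\log\lambda)$. The minimizer is even and the minimum is $\exp(-4\pi\lambda^2+O(\log\lambda))$. With a suitable choice of the factor, $\widehat f$ converges to a positive multiple of $\Xi$, uniformly on every horizontal strip.
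\end{corollary}

Our approach comes from the work of Carneiro, Gonz\'alez-Riquelme, Oliveira, Olivo, Ombrosi, Ramos and Sousa \cite{CGO}, who minimize a ratio of two power-weighted norms over a Paley--Wiener space. They prove that extremizers are even by dividing out a zero and comparing moments \cite[\S4.2]{CGO}. They then diagonalize their problem by interpolating at the zeros of the structure function of a de Branges space \cite[Section 8]{CGO}. Here one of the two weights is the counting measure of the zeros of $\Xi$, and $\Xi$ itself serves as the structure function.

\subsection{Setup}
For $\lambda\ge2$, let $\Hl$ be the space of entire functions $F=\widehat f$, with $f\in L^2(-\log\lambda,\log\lambda)$, such that $\int_\R|F(x)|^2\log(2+|x|)\,\d x<\infty$. Put $G^*(z)=\overline{G(\bar z)}$ and
\[
\langle F,G\rangle=\frac1{2\pi}\int_\R F\,\overline{G}\,\d x,\qquad Q(F,G)=\sum_\gamma F(\gamma)G^*(\gamma).
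\]
We abbreviate $\|F\|^2=\langle F,F\rangle$ and $Q(F)=Q(F,F)$. This is Weil's form, denoted $QW_\lambda$ in \cite{CCM}. By the explicit formula \eqref{E:explicit}, it depends only on the primes up to $\lambda^2$.

\smallskip
\noindent{\it Extremal Problem} (EP): Describe, as $\lambda\to\infty$, the quantity
\[
\eps_0(\lambda):=\inf_{0\ne F\in\Hl}\frac{Q(F)}{\|F\|^2}
\]
and its extremizers, which we call \emph{ground states}.
\smallskip

Weil's criterion \cite{Weil, Yos, Bom} states that RH holds if and only if $\eps_0(\lambda)\ge0$ for all $\lambda$. Ground states exist, and the form has a discrete spectrum $\eps_0(\lambda)\le\eps_1(\lambda)\le\dots$; see \cite{Bom, CCM} and \S\ref{S:explicit}.

Connes and Consani \cite{CC} found numerically that the first eigenvalues are extremely small, and modelled the eigenfunctions with prolate spheroidal functions. Connes and van Suijlekom \cite{CvS} proved that if $\eps_0(\lambda)$ is simple and the ground state is even, then the ground state has only real zeros. Connes, Consani and Moscovici \cite{CCM} observed that these zeros are very close to those of $\Xi$: for $\lambda^2=13$ the first one is correct to about $55$ digits. They also proved that their prolate model converges to $\Xi$. The following questions are left open in \cite{CCM} and in the survey \cite{Con}.
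\begin{itemize}
\item[(Q1)] Are the zeros of $\Xi$ limits of real zeros of the ground states?
\item[(Q2)] Is $\eps_0(\lambda)$ simple, with an even ground state?
\item[(Q3)] Do the normalized ground states converge to $\Xi$, as the prolate model does?
\item[(Q4)] Does $\eps_0(\lambda)$ decay at the prolate rate $e^{-4\pi\lambda^2}$?
\end{itemize}
Questions (Q2) and (Q3) correspond to the two missing steps in the approach to RH proposed in \cite{CCM}. Further results on the lowest eigenvalue, in particular for short intervals, are in \cite{Suz}. We know of no previous answer to (Q1)--(Q4) as $\lambda\to\infty$, even a conditional one.

A positive answer to (Q1), (Q3) or (Q4) implies RH. We do not prove RH. Our purpose is to show that these statements follow from standard conjectures on $\zeta$, and to determine how much they require.

\subsection{Main results}

\subsubsection{Part I: Zeros}
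Question (Q1) is exactly equivalent to RH. No assumption on multiplicities or on (Q2) is needed.

\begin{theorem}[Zeros]\label{T:zeros}
RH holds if and only if every zero of $\Xi$ is a limit, as $\lambda\to\infty$, of real zeros of ground states. More precisely, assume RH and fix a zero $\gamma_0$. There is a constant $C$ such that, for large $\lambda$, every ground state has a real zero within distance $\lambda^Ce^{-2\pi\lambda^2}$ of $\gamma_0$.
\end{theorem}

The ``if'' part is immediate. The rest is proved in Section \ref{S:zeros}.

\subsubsection{Part II: Symmetry and convergence}
We work under the following hypothesis.
\begin{itemize}
\item[(H)] RH holds, and there is $A\ge0$ such that $|\zeta'(\tfrac12+i\gamma)|\gg|\gamma|^{-A}$ for all $\gamma$.
\end{itemize}
The weak Mertens hypothesis implies (H) with $A=1$; see \cite[\S14.29]{Tit}. Let $p_0,p_1,\dots$ be the orthonormal polynomials, with positive leading coefficients, for the measure $\frac1{2\pi}\Xi(x)^2\,\d x$.

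\begin{theorem}[Symmetry and convergence]\label{T:conv}
Assume {\rm (H)} and fix $n\ge0$. For large $\lambda$, the eigenvalue $\eps_n(\lambda)$ is simple and its eigenfunction $F_{n,\lambda}$ has parity $(-1)^n$. If we normalize by $\|F_{n,\lambda}\|=1$ and $\langle F_{n,\lambda},p_n\Xi\rangle\ge0$, then
\[
F_{n,\lambda}\longrightarrow p_n\,\Xi\qquad(\lambda\to\infty)
\]
in $L^2(\R)$ and uniformly on every horizontal strip.
\end{theorem}

The case $n=0$ answers (Q2) and (Q3). The next result shows that RH alone would not be enough unless it implies that the zeros are simple.

\begin{theorem}[Converse]\label{T:converse}
Suppose that, along some sequence $\lambda\to\infty$, there are ground states that are bounded in $L^2(\R)$ and converge to $\Xi$ locally uniformly in some strip $|\Im z|<y_0$. Then RH holds and all the zeros of $\Xi$ are simple.
\end{theorem}

\noindent{\sc Remark:} The only gap between Theorems \ref{T:conv} and \ref{T:converse} is the one between $\zeta'(\rho)\ne0$ and a polynomial lower bound for $|\zeta'(\rho)|$. We do not close this gap. We also make no claim about (Q2) for small $\lambda$.

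\smallskip
Theorems \ref{T:converse} and \ref{T:conv} are proved in Sections \ref{S:div} and \ref{S:conv}, respectively.

\subsubsection{Part III: Asymptotics}
Our last result answers (Q4) and accounts for the accuracy observed in \cite{CCM}.

\begin{theorem}[Asymptotics]\label{T:asym}
Fix $n\ge0$ and $j\ge1$. For large $\lambda$ the following hold.
\begin{itemize}
\item[(i)] Unconditionally, $\eps_n(\lambda)\le\lambda^Ce^{-4\pi\lambda^2}$.
\item[(ii)] Under {\rm (H)}, $\log\eps_n(\lambda)=-4\pi\lambda^2+O(\log\lambda)$.
\item[(iii)] Under {\rm (H)}, the $j$-th positive zeros of $F_{0,\lambda}$ and of $\Xi$ differ by at most $\lambda^Ce^{-4\pi\lambda^2}$.
\end{itemize}
\end{theorem}

\subsection{Strategy and related ideas}
We show that a ground state keeps its $L^2$-mass near the origin, while the sum $Q(F)$ is carried by remote zeros. Dividing by a superfluous linear factor then lowers the quotient in (EP), as in \cite{CGO}. To locate the $L^2$-mass, we interpolate $F(z)K_{iz/2}(b)$ at the zeros of $\Xi$, with $b\approx2\pi\lambda^2$. The Bessel factor supplies exactly the growth that $F$ lacks in comparison with $\Xi$.

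Several ingredients have antecedents. The Poisson summation in Section \ref{S:test} is that of \cite{CC, CCM}, with the prolate function replaced by an elementary variant of the Kaiser--Bessel window. Lemma \ref{L:herglotz} is a form of the quadrature theory of de Branges \cite{dB}, and is close to the self-adjoint operator constructed in \cite{CvS}. The comparison of $K_{iz/2}$ with $\Xi$ goes back to P\'olya \cite{Pol}. Interpolation series over the zeros of $\zeta$ were studied by Burnol \cite{Bur} in Sonine spaces.

\subsection{Notation}
Throughout, $z=x+iy$ and
\[
a=\log\lambda,\qquad \eta=e^{-2\pi\lambda^2},\qquad S(w)=\frac{\sin w}{w}.
\]
The constant $C$ may change from line to line. Like the implied constants, it may depend on fixed parameters such as $n$, $A$ or $\gamma_0$, but not on $\lambda$ or $F$ unless indicated. From Section \ref{S:test} on, $\lambda$ is large.

\section{Preliminaries}

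\subsection{The explicit formula}\label{S:explicit}
Let $\chi$ be a smooth cutoff equal to $1$ on $[-a,a]$ and supported in $[-a-1,a+1]$, with derivatives bounded independently of $a$. Then $F=\frac1{2\pi}F*\widehat\chi$ for $F\in\Hl$. Hence, for fixed $y_0$ and $N\ge2$,
\begin{equation}\label{E:local}
|F(x+iy)|^2\ll\lambda^{2y_0+1}\int_\R\frac{|F(t)|^2}{(1+|t-x|)^{N}}\,\d t\qquad(|y|\le y_0).
\end{equation}
The zeros satisfy $|\Im\gamma|<\frac12$, and $O(\log(2+|t|))$ of them have real part in $[t,t+1]$. So $Q$ converges absolutely and is continuous for the logarithmically weighted norm of $\Hl$. The Riemann--Weil formula \cite{Weil, Bom}, extended from smooth $f$ by mollification, gives
\begin{equation}\label{E:explicit}
Q(F)=2\Re\big(F(\tfrac i2)\overline{F(-\tfrac i2)}\big)+\frac1{2\pi}\int_\R|F(x)|^2\,W_\lambda(x)\,\d x,
\end{equation}
where
\[
W_\lambda(x)=\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{ix}2\Big)-\log\pi-2\sum_{n\le\lambda^2}\frac{\Lambda(n)}{\sqrt n}\cos(x\log n).
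\]
The Cauchy--Schwarz inequality gives $|F(z)|^2\le2\lambda\|F\|^2$ for $|y|\le\frac12$. With the estimates of Stirling and Chebyshev we get an absolute constant $C_0$ such that
\begin{equation}\label{E:coercive}
Q(F)\ge\frac1{2\pi}\int_\R|F(x)|^2\big(\log(2+|x|)-C_0\lambda\big)\,\d x .
\end{equation}
Thus $Q$ is closed and bounded below, and its domain $\Hl$ embeds compactly in $L^2$. It has an orthonormal basis of eigenfunctions, which satisfy $Q(F,G)=\eps\langle F,G\rangle$ for all $G\in\Hl$. The form is invariant under $z\mapsto-z$, and $\eps_0(\lambda)$ is non-increasing in $\lambda$.

Under RH we have $Q(F)=\sum|F(\gamma)|^2$ and $\eps_0(\lambda)>0$. Indeed, the gaps between consecutive zeros tend to $0$ by Littlewood's theorem \cite[\S\S9.11--9.12]{Tit}, so by Jensen's formula no nonzero $F\in\Hl$ vanishes at all of them.

\subsection{Facts about $\Xi$}
We use that $\Xi(0)\neq0$, together with the following classical facts.
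\begin{itemize}
\item[(Z1)] On each horizontal strip, $|\Xi(z)|\ll(1+|x|)^Ce^{-\pi|x|/4}$. By the maximum principle, $\Xi(z)/(z-\gamma)$ obeys the same bound uniformly in $\gamma$.
\item[(Z2)] There are an absolute constant $A_0$ and heights $T_k\to\infty$ such that $|\zeta(\sigma+iT_k)|\ge T_k^{-A_0}$ for $-1\le\sigma\le2$ \cite[Theorem 9.7]{Tit}.
\item[(Z3)] $\Xi=\widehat\Phi$, where $\Phi$ and each of its derivatives are $O(\exp(-e^{2|u|}))$ \cite[\S10.1]{Tit}.
\end{itemize}

\subsection{Estimates for modified Bessel functions}
The formulas quoted here are in \cite[\S\S10.25, 10.28, 10.32, 10.40]{DLMF}. Recall that $K_\nu(b)$ is even and entire in $\nu$, and that
\begin{equation}\label{E:wronskian}
I_\nu(b)K_{\nu+1}(b)+I_{\nu+1}(b)K_\nu(b)=1/b .
\end{equation}

\begin{lemma}\label{L:bessel}
Let $b\ge2$ and $M(z)=K_{iz/2}(b)$.
\begin{itemize}
\item[(i)] If $\Re\nu\ge0$, then $|K_\nu(b)|\le|\Gamma(\nu+\frac32)|\,(2/b)^{\Re\nu}$.
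\item[(ii)] For $x\in\R$ and $j\in\{0,1\}$, we have $|I_{j+ix/2}(b)|\le2b\,e^{b+\pi|x|/4}\big(e^{-|x|/7}+e^{-b/7}\big)$.
\item[(iii)] We have $M(0)\asymp b^{-1/2}e^{-b}$ and $|M(x)|\le M(0)$ on $\R$. If $|z|\le\sqrt b$, then $M(z)=M(0)\big(1+O(|z|^2/b)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) One integration by parts in Basset's integral gives
\[
K_\nu(b)=\frac{2\,\Gamma(\nu+\frac32)}{b\sqrt\pi}\Big(\frac2b\Big)^{\nu}\int_0^\infty\frac{t\sin bt}{(1+t^2)^{\nu+3/2}}\,\d t ,
\]
and the integral has modulus at most $1$.

(ii) Put $\tau=|x|/2$. We have $|\Gamma(1+i\tau)|\ge e^{-\pi\tau/2}$. Also $|l+i\tau|\ge l$ for all $l\ge1$, and $|l+i\tau|\ge\sqrt2\,l$ when $l\le\tau$. Therefore
\[
|\Gamma(k+j+1+i\tau)|\ge e^{-\pi\tau/2}\,k!\;2^{\min(k,\lfloor\tau\rfloor)/2}.
\]
Inserting this in the power series of $I_\nu$ yields
\[
|I_{j+ix/2}(b)|\le b\,e^{\pi\tau/2}\big(2^{-\lfloor\tau\rfloor/2}I_0(b)+I_0(2^{-1/4}b)\big).
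\]
Now use $I_0(t)\le e^t$, $\frac14\log2>\frac17$ and $1-2^{-1/4}>\frac17$.

(iii) The size of $K_0(b)$ is classical. The other claims follow from $M(z)=\int_0^\infty e^{-b\cosh t}\cos(zt/2)\,\d t$ and the inequalities $\cosh t\ge1+t^2/2$ and $|\cos w-1|\le|w|^2e^{|w|}$.
\end{proof}

\section{Test functions: proof of Theorem \ref{T:asym} (i)}\label{S:test}

\subsection{Construction}

\begin{lemma}\label{L:test}
Fix $J\ge2$. Let $\Xi_1$ be either $\Xi$, or $\Xi(z)/(z-\gamma_0)^m$ where $\gamma_0$ is a real zero of multiplicity $m$. There are functions $G=G_\lambda$ such that:
\begin{itemize}
\item[(i)] $z^jG\in\Hl$ for $0\le j<J$, and $\|G\|\le\lambda^C$;
\item[(ii)] $G\to\Xi_1$ locally uniformly in $|\Im z|<\frac12$;
\item[(iii)] $|G(\gamma)|\le\lambda^C\eta\,|\gamma|^{-J}$ at every zero $\gamma$ of $\Xi_1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a window.} Set $N=2J+10$, $\kappa=\lambda e^{-1/\lambda^2}$, $\beta=2\pi\kappa/N$ and
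\[
g(v)=S(i\beta\kappa)^{-N}\,S\big(\beta\sqrt{v^2-\kappa^2}\big)^N .
\]
This is an even entire function of exponential type $2\pi\kappa$. Since $\kappa^2\ge\lambda^2-2$, we have $S(i\beta\kappa)^{-N}\le\lambda^C\eta$.

By the product formula for $\sinh$, the function $t\mapsto N\log S(i\beta\sqrt t)$ is concave for $t\ge0$. Its derivative at $t=\kappa^2+O(1)$ tends to $\pi$. Hence
\begin{equation}\label{E:gauss}
g(v)\to e^{-\pi v^2}\ \text{ pointwise},\qquad 0<g(v)\le e^{-v^2}\ \text{ for } |v|\le\kappa .
\end{equation}
Let $\vartheta=v\,\d/\d v$. The function $S(\sqrt t)$ and all its derivatives are $O((1+t)^{-1/2})$ for $t\ge0$. For $v\ge\kappa$ and $t=\beta^2(v^2-\kappa^2)$ we have $1+t\ge v^2/\kappa^2$ and $\vartheta=2\beta^2v^2\,\d/\d t$. Thus
\begin{equation}\label{E:gtail}
|\vartheta^jg(v)|\le\lambda^C\eta\,v^{2j-N}\le\lambda^C\eta\,v^{-6}\qquad(v\ge\kappa,\ 0\le j\le J+2).
\end{equation}
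In particular $|g|\le1$ on $\R$. Bernstein's inequality then gives $|\vartheta^jg|\le\lambda^C$ on $[0,\kappa]$ for the same $j$.

\smallskip
\emph{Step 2: summation.} Let $h=(v^2g')'=\vartheta(\vartheta+1)g$ and
\[
k(u)=e^{u/2}\sum_{n\ge1}h(ne^u).
\]
The function $h$ is even, has type $2\pi\kappa$, and satisfies $h(0)=\int_\R h=0$. By Poisson summation, $\sum_{n\in\mathbb Z}h(nv)=0$ for $0<v\le1/\kappa$. Together with Step 1, this gives, for $0\le j\le J$,
\begin{equation}\label{E:k}
k=0\ \text{ on }(-\infty,-\log\kappa],\qquad |k^{(j)}|\le\lambda^C\ \text{ on }\R,\qquad |k^{(j)}(u)|\le\lambda^C\eta\,e^{-5u}\ \text{ for }u\ge\log\kappa .
\end{equation}
With $s=\frac12+iz$ and $1<\Re s<2$, termwise integration and two integrations by parts give
\[
\widehat k(z)=s(s-1)\zeta(s)\int_0^\infty g(v)v^{s-1}\,\d v .
\]
By analytic continuation this holds for $0<\Re s<2$. So $\widehat k$ vanishes at each zero of $\Xi$ to at least the same order. By \eqref{E:gauss}, \eqref{E:gtail} and dominated convergence, $\widehat k\to\Xi$ locally uniformly in $|\Im z|<\frac12$.

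\smallskip
\emph{Step 3: division and truncation.} If $\widehat k(\gamma_0)=0$ with $\gamma_0$ real, the function
\[
-i\int_{-\infty}^ue^{i\gamma_0(v-u)}k(v)\,\d v=i\int_u^{\infty}e^{i\gamma_0(v-u)}k(v)\,\d v
\]
again satisfies \eqref{E:k}, and its transform is $\widehat k(z)/(z-\gamma_0)$. When $\Xi_1\ne\Xi$, we apply this operation $m$ times and still call the result $k$. In both cases $\widehat k\to\Xi_1$, and $\widehat k$ vanishes at the zeros of $\Xi_1$.

Choose a smooth $\chi$ equal to $1$ on $(-\infty,\log\kappa]$ and to $0$ on $[a,\infty)$, with $\chi^{(j)}\ll\lambda^{2j}$. Let $G=\widehat{\chi k}$. Integrating by parts $J$ times and using \eqref{E:k}, we find
\[
|G(x)|\le\lambda^C(1+|x|)^{-J},\qquad |G(z)-\widehat k(z)|\le\lambda^C\eta\,(1+|z|)^{-J}\quad(|y|\le\tfrac12).
\]
These bounds give (i)--(iii).
\end{proof}

\subsection{The upper bound}
Take $\Xi_1=\Xi$ and $J=n+2$. Let $q$ be a polynomial of degree at most $n$ whose coefficient vector has length $1$. Then $qG\in\Hl$. Part (iii) of the lemma gives $|Q(qG)|\le\lambda^C\eta^2$, and part (ii) gives $\|qG\|\gg1$. The min-max principle proves Theorem \ref{T:asym} (i).

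\subsection{Eigenfunctions at a fixed zero}

\begin{lemma}\label{L:escape}
Assume RH and fix $n$. Let $F$ be an eigenfunction for $\eps_n=\eps_n(\lambda)$ with $\|F\|=1$. For each fixed zero $\gamma_0$,
\begin{equation}\label{E:fixed}
|F(\gamma_0)|\le\lambda^C\eta\,\eps_n^{1/2}.
\end{equation}
Moreover, as $\lambda\to\infty$,
\begin{equation}\label{E:escape}
\sum_\gamma\frac{|F(\gamma)|^2}{\gamma^2}=o(\eps_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be given by Lemma \ref{L:test} for $\gamma_0$, so that $|G(\gamma_0)|\gg1$. The eigenvalue equation reads
\[
m\,F(\gamma_0)\overline{G(\gamma_0)}=\eps_n\langle F,G\rangle-\sum_{\gamma\ne\gamma_0}F(\gamma)\overline{G(\gamma)} .
\]
Both terms on the right are at most $\lambda^C\eta\,\eps_n^{1/2}$ in modulus. For the first we use Theorem \ref{T:asym} (i), and for the second the Cauchy--Schwarz inequality. This proves \eqref{E:fixed}. For fixed $T$, the zeros with $|\gamma|\le T$ therefore contribute $o(\eps_n)$ to \eqref{E:escape}. The others contribute at most $\eps_n/T^2$.
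\end{proof}

\section{Zeros: proof of Theorem \ref{T:zeros}}\label{S:zeros}

Consider the positive semidefinite form
\[
[G,H]:=Q(G,H)-\eps_0(\lambda)\langle G,H\rangle
\]
on $\Hl$, and write $[G]=[G,G]$. Its radical consists of the ground states and $0$. Multiplication by $z$ is symmetric for this form, so $[H,zH]$ is real whenever $H,zH\in\Hl$.

\begin{lemma}\label{L:herglotz}
Let $F$ be a ground state and $x_0\in\R$. If $G,zG\in\Hl$ and $[G]>0$, then $F$ has a real zero $t$ with
\[
|t-x_0|^2\le\frac{[(z-x_0)G]}{[G]} .
\]
\end{lemma}

\begin{proof}
We may assume $F(x_0)\ne0$. Put $G_1=(z-x_0)G$ and, when $F(w)\neq0$,
\[
H_w(z)=\frac{G_1(z)-G_1(w)F(z)/F(w)}{z-w},\qquad \varphi(w)=[H_w,G_1].
\]
Both $H_w$ and $zH_w$ lie in $\Hl$. The map $w\mapsto F(w)H_w$ is pointwise entire and locally bounded in the norm of $\Hl$. Hence $\varphi$ is meromorphic, with poles only at zeros of $F$.

Since $F$ is in the radical, $\varphi(w)=[H_w,(z-w)H_w]$. Taking imaginary parts,
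\begin{equation}\label{E:im}
\Im\varphi(w)=[H_w]\,\Im w .
\end{equation}
Combined with $|\varphi(w)|^2\le[H_w][G_1]$, this gives $|\varphi(w)|\le[G_1]/|\Im w|$. So $\varphi$ has no poles off $\R$, it is real on $\R$ away from its poles, and $\Im\varphi\ge0$ in the upper half-plane. The Herglotz representation gives
\[
\varphi(w)=\sum_t\frac{\omega_t}{t-w},\qquad \omega_t\ge0,\qquad \sum_t\omega_t\le[G_1],
\]
where $t$ runs over the real zeros of $F$. Now $H_{x_0}=G$. Divide \eqref{E:im} by $\Im w$ and let $w\to x_0$ to obtain
\[
[G]=\sum_t\frac{\omega_t}{(t-x_0)^2}.
\]
The lemma follows.
\end{proof}

Assume RH and take $G$ from Lemma \ref{L:test} for the zero $\gamma_0$, with $J=2$. By Theorem \ref{T:asym} (i),
\[
[G]\ge|G(\gamma_0)|^2-\eps_0(\lambda)\|G\|^2\gg1 .
\]
Since $\eps_0(\lambda)>0$, we also have
\[
[(z-\gamma_0)G]\le\sum_{\gamma\ne\gamma_0}|\gamma-\gamma_0|^2|G(\gamma)|^2\le\lambda^C\eta^2 .
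\]
Lemma \ref{L:herglotz} with $x_0=\gamma_0$ proves Theorem \ref{T:zeros}.

\section{Dividing out zeros: proof of Theorem \ref{T:converse}}\label{S:div}

\subsection{Limits of ground states}
The next lemma adapts the division argument of \cite[\S4.2]{CGO}. Estimate \eqref{E:escape} takes the place of the moment inequality used there.

\begin{lemma}\label{L:div}
Assume RH. Suppose that, along a sequence $\lambda\to\infty$, ground states $F_\lambda$ of norm $1$ converge to $F_\infty\not\equiv0$ locally uniformly in a strip $|\Im z|<y_0$. Then every zero of $F_\infty$ in this strip is simple and is a zero of $\Xi$.
\end{lemma}

\begin{proof}
Suppose that a zero $z_0$ violates the conclusion. If $\Xi(z_0)\ne0$, Hurwitz's theorem gives zeros $z_\lambda\to z_0$ of $F_\lambda$, and we set
\[
G_\lambda(z)=\frac{F_\lambda(z)}{z-z_\lambda}.
\]
Otherwise $\Xi(z_0)=0$ and $z_0$ is a multiple zero of $F_\infty$. Then $F_\lambda$ has two zeros $z_\lambda,z_\lambda'\to z_0$, counted with multiplicity, and we set
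\[
G_\lambda(z)=(z-z_0)\,\frac{F_\lambda(z)}{(z-z_\lambda)(z-z_\lambda')},
\]
so that $G_\lambda(z_0)=0$.

In both cases $G_\lambda\in\Hl$, and $|G_\lambda(\gamma)|\ll|F_\lambda(\gamma)|/|\gamma|$ for every $\gamma$. By \eqref{E:escape}, $Q(G_\lambda)=o(\eps_0(\lambda))$. On the other hand, $G_\lambda\to F_\infty/(z-z_0)$ almost everywhere on $\R$, so $\|G_\lambda\|\gg1$ by Fatou's lemma. This contradicts $Q(G_\lambda)\ge\eps_0(\lambda)\|G_\lambda\|^2$, because $\eps_0(\lambda)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:converse}}
Let $F_\lambda$ be the given ground states. They converge weakly to $\Xi$ in $L^2(\R)$. Let $G_\lambda=\widehat{\chi\Phi}$, where $\chi$ is a smooth cutoff supported in $[-a,a]$ and equal to $1$ on $[-a+1,a-1]$, with uniformly bounded derivatives. By (Z3),
\[
|G_\lambda(z)-\Xi(z)|\ll\lambda^{-1}(1+|z|)^{-2}\qquad(|y|\le\tfrac12).
\]
Hence $\langle F_\lambda,G_\lambda\rangle\to\|\Xi\|^2$. Since $|F_\lambda(\gamma)|\ll\lambda^{1/2}$, we also have
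\[
|\eps_0(\lambda)\langle F_\lambda,G_\lambda\rangle|=|Q(F_\lambda,G_\lambda)|\ll\lambda^{-1/2}.
\]
So $\eps_0(\lambda)\to0$ along the sequence. As $\eps_0$ is non-increasing, it is non-negative for every $\lambda$, and Weil's criterion gives RH.

A subsequence of $F_\lambda/\|F_\lambda\|$ converges to a nonzero multiple of $\Xi$. By Lemma \ref{L:div}, all the zeros of $\Xi$ are simple.

\section{Interpolation at the zeros: proof of Theorem \ref{T:asym} (ii)}\label{S:interp}

From now on we assume (H). By Stirling's formula,
\begin{equation}\label{E:xiprime}
|\Xi'(\gamma)|\gg|\gamma|^{-A}e^{-\pi|\gamma|/4}.
\end{equation}

\subsection{An interpolation formula}
Fix an integer $\ell\ge A+A_0+4$, with $A_0\ge0$ as in (Z2). Put
\[
\delta=\lambda^{-2},\qquad b=2\pi\lambda^2e^{2\delta},\qquad U(z)=S(\delta z/\ell)^\ell,\qquad M_j(z)=K_{j+iz/2}(b)\quad(j=0,1).
\]
Note that $b=2\pi\lambda^2+O(1)$.

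\begin{lemma}\label{L:interp}
For $F\in\Hl$, $t\in\R$ and $j\in\{0,1\}$, we have
\begin{equation}\label{E:interp}
F(z)\,U(z-t)\,M_j(z)=\sum_\gamma c_\gamma\,\frac{\Xi(z)}{z-\gamma},\qquad c_\gamma:=\frac{F(\gamma)U(\gamma-t)M_j(\gamma)}{\Xi'(\gamma)},
\end{equation}
and
\begin{equation}\label{E:coeff}
\sum_\gamma|c_\gamma|\le\big(\lambda(1+|t|)\big)^C\,Q(F)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{L:bessel} (i) and \eqref{E:xiprime} give $|M_j(\gamma)/\Xi'(\gamma)|\ll|\gamma|^{A+2}$. Also
\[
|U(\gamma-t)|\ll\lambda^{2\ell}(1+|\gamma-t|)^{-\ell}\le\lambda^{2\ell}(1+|t|)^\ell\,|\gamma|^{-\ell}.
\]
The Cauchy--Schwarz inequality gives \eqref{E:coeff}.

In the rest of the proof the constants may depend on $\lambda$, $t$ and $F$. We have
\[
|F(z)U(z-t)|\ll(1+|z|)^{-\ell}\,e^{(a+\delta)|y|}.
\]
Put $s=\frac12+|y|+i|x|$, and observe that $(2/b)^{|y|/2}=\pi^{-|y|/2}e^{-(a+\delta)|y|}$. Lemma \ref{L:bessel} (i), the evenness of $K_\nu$ in $\nu$ and Stirling's formula then give
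\[
|M_j(z)|\ll(1+|z|)^3\,\big|\pi^{-s/2}\Gamma(s/2)\big|\,e^{-(a+\delta)|y|}.
\]
By the functional equation, $|\Xi(z)|=\frac12|s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)|$. On the boundary of the square $\max(|x|,|y|)\le T_k$ we use (Z2), together with $|\zeta(s)|\gg1$ for $\Re s\ge2$, and obtain
\[
\Big|\frac{F(z)U(z-t)M_j(z)}{\Xi(z)}\Big|\ll T_k^{3+A_0-\ell}\longrightarrow0 .
\]
Cauchy's formula on these squares yields \eqref{E:interp}.
\end{proof}

\subsection{Localization of the mass}

\begin{proposition}\label{P:tail}
For every $F\in\Hl$ and $R\ge0$,
\begin{equation}\label{E:tail}
\int_{|x|\ge R}|F(x)|^2\,\d x\le\lambda^C\eta^{-2}\big(e^{-R/4}+e^{-\lambda^2/2}\big)Q(F)+e^{-\lambda}\|F\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $T=\exp(\lambda^{3/2})$. We treat two ranges separately.

\smallskip
\emph{Case 1: $|x|\le3T$.} Take $z=t=x$ in Lemma \ref{L:interp}. By (Z1),
\[
|F(x)M_j(x)|\le\big(\lambda(1+|x|)\big)^Ce^{-\pi|x|/4}\,Q(F)^{1/2}\qquad(j=0,1).
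\]
The identity \eqref{E:wronskian} gives
\[
F(x)=b\,I_{ix/2}(b)\,F(x)M_1(x)+b\,I_{1+ix/2}(b)\,F(x)M_0(x).
\]
Lemma \ref{L:bessel} (ii) now implies
\[
|F(x)|\le\big(\lambda(1+|x|)\big)^C\eta^{-1}\big(e^{-|x|/7}+e^{-\lambda^2/2}\big)\,Q(F)^{1/2}.
\]
We square this and integrate over $R\le|x|\le3T$. Since $T^Ce^{-\lambda^2}\le e^{-\lambda^2/2}$, the result is bounded by the first term on the right of \eqref{E:tail}.

\smallskip
\emph{Case 2: $|x|\ge3T$.} Let
\[
\Psi(z)=1-\frac1{2\pi}\int_{-2T}^{2T}S\Big(\frac{z-t}2\Big)^2\,\d t .
\]
This function has exponential type at most $1$, and $0\le\Psi\le1$ on $\R$. Moreover $\Psi(x)\ll1/T$ for $|x|\le T$, and $\Psi(x)\ge\frac12$ for $|x|\ge3T$. Thus $F\Psi\in\mathcal H_{e\lambda}$ and, by RH, $Q(F\Psi)\le Q(F)$.

Apply \eqref{E:coercive} to $F\Psi$, with $e\lambda$ in place of $\lambda$. The weight there is at least $1$ for $|x|\ge T$, and at least $-C_0e\lambda$ everywhere. Therefore
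\[
\int_{|x|\ge3T}|F(x)|^2\,\d x\ll Q(F)+\lambda T^{-2}\|F\|^2 ,
\]
which is also bounded by the right side of \eqref{E:tail}.
\end{proof}

Taking $R=0$ gives $\eps_0(\lambda)\ge\lambda^{-C}\eta^2$. Together with Theorem \ref{T:asym} (i), this proves Theorem \ref{T:asym} (ii).

\section{Symmetry and convergence: proof of Theorem \ref{T:conv}}\label{S:conv}

\subsection{Near-extremizers}

\begin{proposition}\label{P:structure}
Fix $B>0$. Let $F_\lambda\in\Hl$ satisfy $\|F_\lambda\|=1$ and $Q(F_\lambda)\le\lambda^B\eta^2$. Then there are polynomials $P_\lambda$, of bounded degree and with bounded coefficients, such that $F_\lambda-P_\lambda\Xi\to0$ in $L^2(\R)$ and uniformly on every horizontal strip.
\end{proposition}

\begin{proof}
Write $F=F_\lambda$ and $M=M_0$, and use \eqref{E:interp} with $j=0$ and $t=0$. By \eqref{E:coeff} and Lemma \ref{L:bessel} (iii), there is a constant $C_1$ such that
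\[
\sum_\gamma\frac{|c_\gamma|}{M(0)}\le\lambda^{C_1}.
\]
The low zeros contribute much less. Since $|U(\gamma)M(\gamma)|\le M(0)$, estimate \eqref{E:xiprime} gives
\[
\sum_{|\gamma|\le\lambda}\frac{|c_\gamma|}{M(0)}\le\lambda^Ce^{\pi\lambda/4}\,\eta\le\lambda^{-1}.
\]
Fix an integer $D\ge2C_1+2$ and set
\[
P_\lambda(z)=-\sum_{k=0}^{D}z^k\sum_{|\gamma|>\lambda}\frac{c_\gamma}{M(0)\,\gamma^{k+1}} .
\]

Fix $y_0$ and let $\mathcal R$ be the rectangle $|x|\le2\sqrt\lambda$, $|y|\le y_0$. For $z\in\mathcal R$ and $|\gamma|>\lambda$,
\[
\frac1{z-\gamma}=-\sum_{k=0}^D\frac{z^k}{\gamma^{k+1}}+O(\lambda^{-D/2}).
\]
On $\mathcal R$ we also have $U(z)M(z)/M(0)=1+O(\lambda^{-1})$, by Lemma \ref{L:bessel} (iii). Using (Z1), formula \eqref{E:interp} becomes
\[
F(z)\big(1+O(\lambda^{-1})\big)=P_\lambda(z)\,\Xi(z)+O(\lambda^{-1})\qquad(z\in\mathcal R).
\]
Hence $P_\lambda\Xi$ is bounded in $L^2(-1,1)$, so the coefficients of $P_\lambda$ are bounded. It follows that $F-P_\lambda\Xi=O(\lambda^{-1})$ on $\mathcal R$, and the $L^2$-norm of this difference on $[-2\sqrt\lambda,2\sqrt\lambda]$ is $O(\lambda^{-3/4})$.

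It remains to treat $|x|\ge2\sqrt\lambda$. There $P_\lambda\Xi$ tends to zero in both senses, by (Z1). By Proposition \ref{P:tail}, $\int_{|x|\ge\sqrt\lambda}|F|^2\,\d x$ decays faster than any power of $\lambda$. Then \eqref{E:local}, with $N$ large in terms of $y_0$, shows that $F\to0$ uniformly for $|x|\ge2\sqrt\lambda$ and $|y|\le y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:conv}}
For each $\lambda$, choose any orthonormal eigenfunctions $F_{0,\lambda},F_{1,\lambda},\dots$ for $\eps_0\le\eps_1\le\dots$, with $\langle F_{n,\lambda},p_n\Xi\rangle\ge0$. Fix $n$. By Theorem \ref{T:asym} (i) and Proposition \ref{P:structure}, every sequence $\lambda\to\infty$ has a subsequence along which
\[
F_{n,\lambda}\to P\,\Xi
\]
in $L^2(\R)$ and uniformly on strips. Here $P$ is a polynomial with $\|P\Xi\|=1$. We prove by induction on $n$ that $P=p_n$. This gives convergence of the whole family.

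\subsubsection{Step 1: the ground state}
Let $n=0$. A zero of $P$ would be either a multiple zero of $P\Xi$ or a zero of $P\Xi$ at which $\Xi$ does not vanish. Lemma \ref{L:div} excludes both. So $P$ is constant, and the normalization gives $P=p_0$.

\subsubsection{Step 2: the higher eigenfunctions}
Let $n\ge1$, and assume $F_{k,\lambda}\to p_k\Xi$ for $k<n$. Since $\Xi(0)\ne0$, the numbers $\alpha_\lambda=F_{n,\lambda}(0)/F_{0,\lambda}(0)$ converge to $P(0)/p_0$. The functions
\[
G_\lambda(z)=\frac{F_{n,\lambda}(z)-\alpha_\lambda F_{0,\lambda}(z)}{z}
\]
belong to $\Hl$ and converge in $L^2(\R)$ to $\Xi(z)\big(P(z)-P(0)\big)/z$.

By \eqref{E:escape}, $Q(G_\lambda)=o(\eps_n)+o(\eps_0)=o(\eps_n)$. All the eigenvalues are positive, so the component of $G_\lambda$ orthogonal to $F_{0,\lambda},\dots,F_{n-1,\lambda}$ has squared norm at most $Q(G_\lambda)/\eps_n\to0$. Hence $(P(z)-P(0))/z$ lies in the span of $p_0,\dots,p_{n-1}$, that is, $\deg P\le n$. Since $P\Xi$ is orthogonal to $p_k\Xi$ for $k<n$, the normalization gives $P=p_n$.

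\subsubsection{Step 3: simplicity and parity}
Suppose that $\eps_n=\eps_{n+1}$ along a sequence $\lambda\to\infty$. We may then interchange $F_{n,\lambda}$ and $F_{n+1,\lambda}$ in the argument above. Up to unimodular factors, both would converge to $p_n\Xi$, which contradicts their orthogonality. Applying this to $n-1$ and $n$, we see that $\eps_n(\lambda)$ is simple for large $\lambda$.

An eigenfunction of a simple eigenvalue is even or odd. Its limit $p_n\Xi$ has parity $(-1)^n$, so $F_{n,\lambda}$ has this parity for large $\lambda$. This completes the proof.

\subsection{Proof of Theorem \ref{T:asym} (iii)}
Let $\gamma_1<\gamma_2<\dots$ be the positive zeros of $\Xi$. By Theorem \ref{T:conv} and Hurwitz's theorem, $F_{0,\lambda}$ has exactly $j$ zeros in a small fixed neighbourhood of $[0,\gamma_j]$, one near each of $\gamma_1,\dots,\gamma_j$. They are real by Theorem \ref{T:zeros}. Call the last one $t_\lambda$. Since $\Xi'(\gamma_j)\ne0$, we have $|t_\lambda-\gamma_j|\ll|F_{0,\lambda}(\gamma_j)|$. By \eqref{E:fixed} and Theorem \ref{T:asym} (i), this is at most $\lambda^C\eta^2$.

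\subsection{Proof of Corollary \ref{C:main}}
The assumption implies (H). Suppose that $f\in L^2(-a,a)$ and $\sum|\widehat f(\gamma)|^2<\infty$. Convolving $f$ with a smooth probability density does not increase this sum, so \eqref{E:coercive} and Fatou's lemma show that $\widehat f\in\Hl$. The minimization in the corollary is therefore (EP), and Theorems \ref{T:conv} and \ref{T:asym} apply with $n=0$.

\end{document}
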